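\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cly}[lem]{Corollary}
\numberwithin{equation}{section}
\def\Er{\mathbf{E}}
\def\Tc{\mathcal{T}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\Cov{\mathrm{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks
\title{Unimodality of the speed of biased random walks on binary and nearly critical Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The speed of a biased random walk on a supercritical Galton-Watson tree with leaves is conjectured to be a unimodal function of the bias. We prove this conjecture for every offspring law with at most two children, and hence for percolation on the binary tree at every supercritical density. We also prove it for nearly critical laws of finite variance, where the traps are arbitrarily deep. This covers percolation just above the threshold on any regular tree.
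\end{abstract}

{\let\thefootnote\relax\footnotetext{\textit{MSC2020 subject classifications:} Primary 60K37; secondary 60J80, 60E15.}}

\section{Introduction}
This paper concerns the way in which the speed of a biased random walk on a Galton-Watson tree with leaves depends on the bias. A stronger bias drives the walk away from the root, but it also holds the walk for longer in the finite subtrees. The competition between these effects is expected to produce a speed which increases up to a single optimal bias and decreases afterwards. We prove that this is so for two families of trees, neither of which requires the traps to be rare or shallow.

Let $f(s)=\sum_k p_ks^k$ be the generating function of an offspring variable $\xi$ with $p_0>0$ and mean $\mu\in(1,\infty)$. Let $q\in(0,1)$ be the extinction probability and $\Tc$ the associated GW-tree. From a vertex with $k$ children, the $\beta$-biased walk $(X_n)_{n\geq0}$ moves to the parent with probability $1/(1+\beta k)$ and to each child with probability $\beta/(1+\beta k)$. From the root it moves to a uniformly chosen child. Write $|X_n|$ for its distance from the root. Lyons, Pemantle and Peres \cite{lpp} showed that, almost surely on survival, $|X_n|/n$ converges to a constant $\nu(\beta)$, which is positive exactly when
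\[\mu^{-1}<\beta<\beta_c:=f'(q)^{-1}.\]
For $\beta>\beta_c$ the walk escapes at a polynomial rate. This regime is described in \cite{bfgh}, and in \cite{bo} for offspring laws with infinite variance and for subcritical trees conditioned to survive.

Much less is known about the shape of $\nu$ between the two thresholds. A non-monotone response to the field was predicted for percolation networks by Barma and Dhar \cite{bd}. Whether $\nu$ is unimodal is the first question raised in the survey of Ben Arous and Fribergh \cite[Section 1.1]{bf}, where it is supported by simulations. Fribergh and Hammond \cite[Section 1.6]{fh} pose the same problem on $\mathbb{Z}^d$ and note that it is unresolved even on trees. A\"id\'ekon \cite{ai} found a formula for $\nu$, but it involves the law of the effective conductance of the tree, which is not explicit and itself depends on $\beta$. Differentiability of $\nu$ in the range where a central limit theorem holds is proved in \cite{bt}. Explicit speeds are available in some one-dimensional models \cite{bmt,gk}, and Gantert and Klenke \cite{gk} use such a formula to prove unimodality on spanning trees of the ladder.

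For trees without leaves the corresponding conjecture, from \cite{lppu}, is that $\nu$ is increasing. It is proved for ranges of the bias in \cite{bfs,swx,mk}, and Schwarzfischer \cite{sc} has proved it on the whole transient range when $\xi\geq4$. Monotonicity is a statement about the first derivative. With leaves that derivative changes sign, and uniqueness of the turning point requires control of the second derivative as well. We know of no supercritical offspring law with leaves for which unimodality has been established in the literature.

\section{Statement of main theorems and proof outline}
\begin{dfn}
The speed is unimodal with mode $\beta_*\in(\mu^{-1},\beta_c)$ if $\nu$ is strictly increasing on $(\mu^{-1},\beta_*]$ and strictly decreasing on $[\beta_*,\beta_c)$.
\end{dfn}

The first theorem settles the conjecture for all supercritical trees with leaves in which no vertex has more than two children.

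\begin{thm}\label{binthm}
Suppose that $p_0+p_1+p_2=1$ and $0<p_0<p_2$. Then the speed is unimodal, with mode $\beta_*\geq1$.
\end{thm}

This includes Bernoulli percolation on the binary tree at every density in $(1/2,1)$. It also includes the laws $(p_0,p_1,p_2)=(1/10,0,9/10)$ and $(1/4,1/3,5/12)$, which are two of the three simulated in \cite{bf}.

The second theorem allows unbounded offspring. The traps are GW-trees with mean offspring $f'(q)$, so its first condition says that they are deep.

\begin{thm}\label{critthm}
There is an absolute constant $\eta>0$ with the following property. If $f''(1)<\infty$ and
\[f'(q)\geq1-\eta,\qquad f''(q)\geq(1-\eta)f''(1),\]
then the speed is unimodal, with mode $\beta_*\geq1$.
\end{thm}

Let $f_0$ be any generating function with finite variance and mean $\mu_0>1$. Percolation with density $\pi$ on the $f_0$-GW tree gives $f(s)=f_0(1-\pi+\pi s)$. As $\pi\downarrow1/\mu_0$ we have $q\to1$, so both conditions of Theorem \ref{critthm} eventually hold. The speed is therefore unimodal just above the percolation threshold of any such tree. Particular cases are all regular trees, and Poisson offspring with mean close to $1$. We do not prove the conjecture for general offspring laws, for example for Poisson offspring of arbitrary mean.

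In Section \ref{sav} we rewrite A\"id\'ekon's formula in terms of a probability measure on $[0,1]$. One moment of this measure is known exactly. For binary trees this is the mean, and the speed is then an explicit function of the variance. In Section \ref{ssens} we prove that, in a Laplace transform sense, small conductances are the most sensitive to the bias. In Section \ref{sinw} we use this to bound the derivative of the variance when $\beta<1$. In Section \ref{sout} we bound the first two derivatives of a ratio of moments when $\beta>1$. These sections apply to any offspring law with $f''(1)<\infty$, which we assume throughout. In Section \ref{sbin} we deduce that, for binary trees, $\nu$ increases on $(\mu^{-1},1]$ and every critical point in $(1,\beta_c)$ is a strict maximum. Section \ref{scrit} does the same for nearly critical trees.

Apart from A\"id\'ekon's formula, two ideas are taken from earlier work. The symmetry of the linearised conductance recursion behind Lemma \ref{dual} is the one used by Schwarzfischer \cite{sc} for the first derivative; we apply it to the second. The sign change and likelihood ratio arguments are standard in total positivity \cite{ka}.

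\section{The speed as an average}\label{sav}
In this section we remove the traps from the problem. We write
\[\lambda=\beta^{-1},\qquad \delta=1-\lambda,\qquad p=f'(q),\qquad \eps=1-p,\qquad c=\frac{q}{1-q},\]
so that the ballistic phase is $p<\lambda<\mu$. Attach an extra parent to the root of $\Tc$, and let $\hat C$ be the quenched probability that the walk from the root never visits it. Almost surely, $\hat C>0$ if and only if $\Tc$ is infinite. Let $\hat C_0,\hat C_1,\dots$ be independent copies of $\hat C$, independent of $\xi$. By \cite[Theorem 1.1 and Section 4.1]{ai}, for $p<\lambda<\mu$,
\begin{equation}\label{aid}
\nu=\frac{B-A}{B+A},\qquad A=\Er\left[\frac{\lambda\hat C_0}{\sum_{i=0}^\xi\hat C_i-\delta}\right],\qquad B=\Er\left[\frac{\xi\hat C_0}{\sum_{i=0}^\xi\hat C_i-\delta}\right].
\end{equation}
Here a fraction with numerator zero is zero, and $1/(\hat C-\delta)$ is positive and integrable on survival.

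The backbone, which consists of the vertices with an infinite line of descent, is a GW-tree without leaves. Its generating function is
\[g(s)=\sum_{k\geq1}g_ks^k=\frac{f(q+(1-q)s)-q}{1-q},\]
so that $g_1=p$, $2g_2=(1-q)f''(q)>0$ and $g''(1)=(1-q)f''(1)$. Finite subtrees do not affect escape probabilities. Hence $\hat C$ conditioned on survival has the law of the escape probability $C$ of a $g$-GW tree. From now on we work with that tree. Put $r=1-C$, and let $S$ be the sum of the escape probabilities of the children of the root. Then
\begin{equation}\label{rec}
C=\frac{S}{\lambda+S},\qquad r=\frac{\lambda}{\lambda+S}.
\end{equation}
The variable $C$ is the decreasing limit of the variables $C^{[n]}$ obtained by iterating (\ref{rec}) from the value $1$ in generation $n$. By induction, $C^{[n]}$ and $C$ are non-increasing in $\lambda$ and lie in $[\delta,1]$.

For independent copies $C_1,C_2,\dots$ of $C$ define
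\[S_k=C_1+\dots+C_k,\qquad \Delta_k=S_k-\delta,\qquad P_k=\frac{S_k}{\Delta_k}=1+\frac{\delta}{\Delta_k},\qquad h_k=\Er[P_k].\]
Let $\varphi(s)=\Er[e^{-sC}]$, and let $s_\lambda:(0,1]\to[0,\infty)$ be its inverse. Writing $1/\Delta_k$ as a Laplace integral gives
\[h_k=\int_0^\infty e^{\delta s}\,k\varphi(s)^{k-1}|\varphi'(s)|\,\d s=\int_0^1kz^{k-1}e^{\delta s_\lambda(z)}\,\d z.\]
We define the probability measure
\[m_\lambda(\d z)=h_1^{-1}e^{\delta s_\lambda(z)}\,\d z\quad\text{on }[0,1],\]
and write $\av{\cdot}$ and $\Cov$ for means and covariances under it. Thus $\av{kz^{k-1}}=h_k/h_1$, and $m_1$ is uniform. It is convenient to replace $\nu$ by the increasing function of it $\Theta=2\nu/(1-\nu)$.

\begin{lem}\label{speed}
For $p<\lambda<\mu$ we have $\av{g'}=\lambda$ and
\begin{equation}\label{theta}
\Theta=\frac{\av{zg'}-\lambda\av{g}}{\lambda(\av{g}+c)}
=\frac{\sum_{k\geq1}g_k\frac{k-\lambda}{k+1}h_{k+1}}{\lambda\sum_{k\geq1}\frac{g_k}{k+1}h_{k+1}+\frac{c\lambda}{\lambda-p}\sum_{k\geq2}g_kh_k}.
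\end{equation}
\begin{proof}
By (\ref{rec}),
\begin{equation}\label{pole}
\frac{\lambda C}{C-\delta}=\frac{S}{S-\delta}.
\end{equation}
Taking expectations gives $\lambda h_1=\sum_kg_kh_k$. This says that $\av{g'}=\lambda$, and also that $(\lambda-p)h_1=\sum_{k\geq2}g_kh_k$.

The number of non-zero terms among $\hat C_1,\dots,\hat C_\xi$ equals $0$ with probability $q$ and $k\geq1$ with probability $(1-q)g_k$. By exchangeability we may replace $\xi\hat C_0$ by $\hat C_1+\dots+\hat C_\xi$ in $B$. Therefore
\[A=(1-q)^2\lambda\sum_{k\geq1}\frac{g_kh_{k+1}}{k+1}+q(1-q)\lambda h_1,\qquad
B=(1-q)^2\sum_{k\geq1}\frac{kg_kh_{k+1}}{k+1}+q(1-q)\sum_{k\geq1}g_kh_k.\]
The last terms of these two expressions are equal, and $\Theta=(B-A)/A$.
\end{proof}
\end{lem}

We will often use the following fact. If $m$ is stochastically smaller than $m'$ and $\phi\in C^1[0,1]$, then
\begin{equation}\label{order}
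\min\phi'\int z\,\d(m'-m)\leq\int\phi\,\d(m'-m)\leq\max\phi'\int z\,\d(m'-m).
\end{equation}
The density of $m_\lambda$ is monotone, so $m_\lambda$ is stochastically comparable with $m_1$. Taking $\phi=g'$ gives $2g_2|\av{z}-1/2|\leq|\lambda-1|$. Hence $m_\lambda\to m_1$ as $\lambda\to1$, and $\nu$ is continuous at $\beta=1$.

The quantities which appear in our estimates are
\[x=2\av{z}-1,\qquad \Sigma=\av{z^2}-\av{z}^2,\qquad \Gamma=\frac{\av{z^2}}{\av{z}}=\frac{2h_3}{3h_2},\qquad b=\frac{\delta}{\eps}.\]
The range $p<\lambda<1$ corresponds to $0<b<1$. Since $\log\varphi$ is convex,
\begin{equation}\label{logcvx}
t\mapsto s_\lambda(e^{-t})\quad\text{is convex and increasing.}
\end{equation}
This allows us to compare $m_\lambda$ with a beta law.

\begin{lem}\label{beta}
\begin{enumerate}[(i)]
\item If $\lambda>1$ then $0<x<1$ and $h_1\geq(1-x)/(1+x)$.
\item If $\lambda<1$ then $h_2\leq1+b$ and $2/(3+b)\leq\Gamma\leq2/3$.
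\end{enumerate}
\begin{proof}
Let $m'$ have density $\kappa z^{\kappa-1}$ with $\kappa=(1+x)/(1-x)$. It has the same mean as $m_\lambda$, and the ratio of its second moment to its first is $2/(3-x)$.

Suppose that $\lambda<1$. By (\ref{logcvx}), $\log(\d m_\lambda/\d m')$ is convex in $-\log z$. The difference of the two densities integrates $1$ and $z$ to zero, so it either vanishes or has the sign pattern $+,-,+$. In the latter case let $z_1,z_2$ be the points where the sign changes. Integrating $(z-z_1)(z-z_2)$ gives $\Gamma\geq2/(3-x)$, and comparing the densities at $z=1$ gives $1/h_1\geq\kappa$. Hence $h_2=(1+x)h_1\leq1-x$. Since $h_k$ decreases in $k$, we have $\Gamma\leq2/3$ and
\[\delta=\sum_kg_k(1-h_k/h_1)\geq\eps(1-h_2/h_1)=-\eps x.\]
This proves (ii). If $\lambda>1$ then the density of $m_\lambda$ is increasing, so $x>0$. The sign pattern is now reversed, which gives $1/h_1\leq\kappa$.
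\end{proof}
\end{lem}

\section{Small conductances are the most sensitive}\label{ssens}
The measure $m_\lambda$ depends on $\lambda$ explicitly through $\delta$, and implicitly through $s_\lambda$. The next lemma controls the implicit dependence.

\begin{lem}\label{tp}
Fix $\lambda>0$ and $n\geq0$, and write $C=C^{[n]}$ and $D=-\partial_\lambda C^{[n]}$. Then
\[\psi_n(s):=\frac{\Er[De^{-sC}]}{\Er[Ce^{-sC}]}\]
is non-negative and non-decreasing in $s\geq0$.
\begin{proof}
We use induction on $n$, starting from $\psi_0=0$. Let $C,D$ now refer to depth $n+1$, and let $S,D_S$ be the sums of the depth $n$ variables over the children of the root. Then
\[D=\frac{S+\lambda D_S}{(\lambda+S)^2}.\]
In particular $0\leq D\leq(n+1)C/\lambda$. Independence of the subtrees gives $\Er[D_Se^{-tS}]=\psi_n(t)\Er[Se^{-tS}]$. Expanding $e^{-sC}=e^{-s}e^{s\lambda/(\lambda+S)}$ as a power series, we obtain
\[\frac{e^{-sC}}{(\lambda+S)^2}=e^{-s}\int_0^\infty J(st)\,te^{-(\lambda+S)t}\,\d t,\qquad J(y)=\sum_{j\geq0}\frac{(\lambda y)^j}{j!(j+1)!}.\]
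It follows that $\Er[De^{-sC}]/\Er[S(\lambda+S)^{-2}e^{-sC}]$ is the average of $1+\lambda\psi_n(t)$ under a measure proportional to $J(st)te^{-\lambda t}\Er[Se^{-tS}]\,\d t$. Since $J$ has positive coefficients, $yJ'(y)/J(y)$ is increasing. Hence $J(s't)/J(st)$ increases in $t$ when $s'>s$, and the average is non-decreasing in $s$.

The remaining factor of $\psi_{n+1}(s)$ is
\[\frac{\Er[S(\lambda+S)^{-2}e^{-sC}]}{\Er[Ce^{-sC}]}=\frac{\Er[(1-C)Ce^{-sC}]}{\lambda\Er[Ce^{-sC}]},\]
which is also non-decreasing in $s$.
\end{proof}
\end{lem}

\begin{cly}\label{smono}
If $p<\lambda<\lambda'<\mu$ then $s_{\lambda'}-s_\lambda$ is non-negative and non-increasing on $(0,1]$.
\begin{proof}
At depth $n$, the inverse $s$ of the Laplace transform satisfies $\partial_\lambda s(z)=s(z)\psi_n(s(z))$. This is non-negative and non-increasing in $z$. Integrate in $\lambda$ and let $n\to\infty$.
\end{proof}
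\end{cly}

\section{Bias towards the root}\label{sinw}
In this section $1<\lambda<\mu$. Our aim is an upper bound on the growth of the variance $\Sigma$. We show that the explicit dependence on $\lambda$ reduces the variance, and we use the identity $\av{g'}=\lambda$ to limit the effect of the implicit dependence. We write $D^+$ for the upper right Dini derivative.

\begin{lem}\label{cov}
Let $\chi$ be convex and continuous on $[0,1]$. If $\Cov(\chi,-z)\geq0$ or $\Cov(\chi,-\log z)\geq0$, then $\Cov(\chi,s_\lambda)\geq0$. In particular, $\Cov((z-\av{z})^2,s_\lambda)\geq0$.
\begin{proof}
Let $I(y)=\int_0^y(\chi-\av{\chi})\,\d m_\lambda$. Since $\chi$ is convex and $I(0)=I(1)=0$, there is $y_0$ such that $I\geq0$ on $[0,y_0]$ and $I\leq0$ on $[y_0,1]$. For each of the decreasing functions $u=-z$, $-\log z$, $s_\lambda$ we have $\Cov(\chi,u)=\int_0^1I|u'|$. For the first two, $|s_\lambda'|/|u'|$ is non-increasing by (\ref{logcvx}). Comparing this ratio with its value at $y_0$ proves the first claim. (If $y_0\in\{0,1\}$ then $I$ has one sign and the claim is immediate.)

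Under $m_\lambda$ the variable $1-z$ has a non-increasing density. It is therefore distributed as the product of a uniform variable on $[0,1]$ and an independent variable $Y\geq0$. Its third central moment is $\Er[Y(Y-\Er Y)^2]/4\geq0$, and this moment equals $\Cov((z-\av{z})^2,-z)$.
\end{proof}
\end{lem}

\begin{prp}\label{inward}
On $(1,\mu)$ the measures $m_\lambda$ increase stochastically with $\lambda$, and $\av{\phi}$ is Lipschitz in $\lambda$ for each $\phi\in C^1[0,1]$. Moreover $\Cov(g',-s_\lambda)\geq h_1$ and
\begin{equation}\label{dini}
D^+_\lambda\Sigma\leq-\Cov\big((z-\av{z})^2,s_\lambda\big)+\frac{x(1-x)}{2g_2(1+x)}.
\end{equation}
\begin{proof}
Let $\lambda'>\lambda$ and $\tilde m(\d z)\propto e^{-(\lambda'-\lambda)s_\lambda}m_\lambda(\d z)$. Then
\[m_{\lambda'}(\d z)\propto e^{u(z)}\tilde m(\d z),\qquad u=-(\lambda'-1)(s_{\lambda'}-s_\lambda),\]
and $u$ is non-decreasing by Corollary \ref{smono}. Thus $m_\lambda,\tilde m,m_{\lambda'}$ are in increasing stochastic order. The Lipschitz property follows from (\ref{order}), applied first to $g'$ and then to $\phi$.

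Put $Y=S/(S-\delta)$. By (\ref{pole}) we have $h_1=\Er[Y]/\lambda$ and
\[h_1\av{s_\lambda}=\Er\left[\frac{C}{(C-\delta)^2}\right]=\frac{\Er[Y(\lambda-Y)]}{\lambda^2(\lambda-1)},\qquad
h_1\av{g's_\lambda}=\Er\left[\frac{S}{(S-\delta)^2}\right]=\frac{\Er[Y(1-Y)]}{\lambda-1}.\]
Hence $\Cov(g',-s_\lambda)=\Er[Y^2]/\Er[Y]\geq\Er[Y]\geq h_1$. As $\lambda'\downarrow\lambda$ it follows that $\int g'\,\d\tilde m\geq\lambda+(h_1-o(1))(\lambda'-\lambda)$. Since $\int g'\,\d m_{\lambda'}=\lambda'$, inequality (\ref{order}) and Lemma \ref{beta} give
\begin{equation}\label{rest}
\int z\,\d(m_{\lambda'}-\tilde m)\leq\frac{1-h_1+o(1)}{2g_2}(\lambda'-\lambda)\leq\left(\frac{x}{g_2(1+x)}+o(1)\right)(\lambda'-\lambda).
\end{equation}

From $m_\lambda$ to $\tilde m$ the variance changes by $-(\Cov((z-\av{z})^2,s_\lambda)+o(1))(\lambda'-\lambda)$. To pass from $\tilde m$ to $m_{\lambda'}$, use the probability measures proportional to $e^{\tau u}\tilde m$ for $0\leq\tau\leq1$, and write $\bar z$ for their mean. The $\tau$-derivative of the variance is the covariance of $u$ with
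\[(z-\bar z)^2=(z-\bar z)(z-1)+(1-\bar z)(z-\bar z).\]
The first term on the right is convex, has positive mean and vanishes at $1$. After centring it therefore changes sign once, from $+$ to $-$, so its covariance with $u$ is at most $0$. The second term contributes $(1-\bar z)\,\d\bar z/\d\tau$, and $1-\bar z\leq(1-x)/2$. So along this path the variance increases by at most $(1-x)/2$ times the left side of (\ref{rest}). This proves (\ref{dini}).
\end{proof}
\end{prp}

\section{Bias away from the root}\label{sout}
In this section $p<\lambda<1$. We put $\theta=\log\beta>0$, and a dot denotes differentiation in $\theta$. The main results are Propositions \ref{first} and \ref{second}, which bound
\[d:=-\eps\dot\Gamma/\Gamma\qquad\text{and}\qquad\eps^2\ddot\Gamma/\Gamma\]
from above. The factors of $\eps$ reflect the fact that the unbranched segments of the backbone have mean length $1/\eps$.

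\subsection{Regularity and moments}
\begin{lem}\label{concave}
The variables $C$ and $P_k$, $k\geq2$, are analytic in $\lambda\in(0,1)$. Their derivatives of each order are the limits of those at depth $n$, and are bounded on compact sets uniformly in the tree and in $k$. For $k\geq2$, $P_k$ is concave and non-decreasing in $\theta$.
\begin{proof}
Put $Z=1-\delta/S$, so that $C=\delta/(1-\lambda Z)$. The recursion (\ref{rec}) becomes
\[\frac1{1-Z}=\sum_i\frac{1}{1-\lambda Z_i},\]
where the sum is over the children of the root, and $Z^{[0]}=1$. If $\lambda$ is complex, $|\lambda|<1$ and $|Z_i|\leq1$, then each summand has real part at least $1/(1+|\lambda|)>1/2$. Hence $|Z|<1$. The $Z^{[n]}$ are thus analytic and bounded by $1$ in the unit disc, and they converge locally uniformly by Vitali's theorem. The same bound on real parts applies to $P_k-1=(\sum_{i\leq k}(1-\lambda Z_i)^{-1}-1)^{-1}$. Cauchy's estimates give the first two statements.

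For real $\lambda$ let $y=-\log(\lambda Z)>0$. Then
\[P_k-1=\bigg(\frac k2-1+\sum_{i\leq k}\frac{1}{2\tanh(y_i/2)}\bigg)^{-1}.\]
For $a\geq0$ the map $(u_i)\mapsto(a+\sum_i1/u_i)^{-1}$ is concave and non-decreasing on the positive orthant. So for $k\geq2$, $P_k$ is concave and non-decreasing in $\theta$ whenever the $y_i$ are. Now $y=\theta+y_1$ at a vertex with one child, $y=\theta+\log P_k$ at a vertex with $k\geq2$ children, and $y^{[0]}=\theta$. The last statement follows by induction on the depth.
\end{proof}
\end{lem}

We next introduce the linear equation satisfied by derivatives of $C$. Given a sequence $a=(a_k)$ with $a_k=O(k)$, consider
\begin{equation}\label{linear}
X=\frac{r^2}{\lambda}\Big(a_k+\sum_{i=1}^kX_i\Big)
\end{equation}
at every vertex, where $k$ is the number of children and $X_i$ are the values at the children. The operator $X\mapsto\lambda^{-1}r^2\sum_iX_i$ is positive and maps $C$ to $rC\leq\lambda C$. Since $\delta\leq C\leq1$ and $r\leq\lambda/(k\delta)$, equation (\ref{linear}) has a unique bounded solution $L[a]$, given by its Neumann series. This solution is linear and monotone in $a$, and it dominates every bounded subsolution. From now on
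\[X=L[w],\qquad w_k=\frac34(1-\lambda^2)+(k-1)\frac{3+\lambda}{4}\leq k,\]
and $X_i$ denotes this variable on the tree which defines $C_i$.

\begin{lem}\label{point}
For $k\geq2$ the variable $G_k=\sqrt\lambda/\Delta_k$ is non-increasing in $\theta$, and
\begin{equation}\label{pk}
-\ddot P_k\leq\frac{w_{k-1}+X_1+\dots+X_k}{\Delta_k^2}.
\end{equation}
Moreover,
\begin{equation}\label{p2}
-\ddot P_2\leq\frac{X_1+X_2}{\Delta_2^2}+\frac{3\lambda\delta}{2\Delta_2^2}+\frac{P_2-1}{32}.
\end{equation}
\begin{proof}
Let $t=\sqrt\lambda=e^{-\theta/2}$, $\rho=r/t$, $A_k=t+k/t$ and $\zeta=1/t-t$. Then
\[\rho=\Big(A_k-\sum_{i\leq k}\rho_i\Big)^{-1},\qquad G_k=\Big(A_{k-1}-\sum_{i\leq k}\rho_i\Big)^{-1},\qquad P_k-1=\zeta G_k,\]
where in the first formula $k$ is the number of children. We have
\[\dot A_k=\frac{k-\lambda}{2t}\geq0,\qquad\ddot A_k=\frac{k+\lambda}{4t},\qquad\dot\zeta=\frac{1+\lambda}{2t},\qquad\ddot\zeta=\frac\zeta4.\]
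Differentiating the first formula gives $-\dot\rho=L[\dot A]\geq0$. Differentiating again gives
\[-\ddot\rho=\rho^2\Big(\ddot A_k-\sum_i\ddot\rho_i\Big)-\frac{2\dot\rho^2}{\rho},\]
so $-\ddot\rho\leq L[\ddot A]$. In the same way,
\[-\dot G_k=G_k^2\Big(\dot A_{k-1}+\sum_iL[\dot A]_i\Big)\geq0,\qquad
-\ddot G_k\leq G_k^2\Big(\ddot A_{k-1}+\sum_iL[\ddot A]_i\Big)-2G_k^3\dot A_{k-1}^2.\]
Since $\lambda(2\dot\zeta\dot A_k+\zeta\ddot A_k)=w_k$, the product rule yields
\[-\ddot P_k\leq\frac{w_{k-1}+\sum_iX_i}{\Delta_k^2}-\frac{\zeta G_k}{4}-2\zeta G_k^3\dot A_{k-1}^2.\]
This proves (\ref{pk}). For $k=2$ put $y=P_2-1=\delta/\Delta_2\in(0,1]$. We have $\dot A_1=\zeta/2$ and $w_1=\frac32\lambda\delta+\frac34\delta^2$. The terms which do not involve $X$ therefore sum to
\[\frac{3\lambda\delta}{2\Delta_2^2}+\frac34y^2-\frac y4-\frac{y^3}{2}=\frac{3\lambda\delta}{2\Delta_2^2}+\frac y4(1-y)(2y-1),\]
and $(1-y)(2y-1)\leq1/8$.
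\end{proof}
\end{lem}

We need bounds on the moments
\[e_k=\Er[\Delta_k^{-2}],\qquad M_k=\Er[S_k\Delta_k^{-2}]=\frac{h_k-1}{\delta}+\delta e_k,\qquad\Lambda=\Er[C^{-2}]-\Er[S_2^{-2}].\]
For the comparison of $P_3$ with $P_2$, let $P_{ij}$ and $\Delta_{ij}$ be the versions of $P_2$ and $\Delta_2$ built from $C_i$ and $C_j$. Since $2\Delta_3=\delta+\Delta_{12}+\Delta_{13}+\Delta_{23}$,
\begin{equation}\label{pairs}
P_3-1=\frac{Y}{1+Y/2},\qquad Y=2\bigg(\sum_{i<j}\frac{1}{P_{ij}-1}\bigg)^{-1}.
\end{equation}
Both maps in (\ref{pairs}) are concave and increasing.

\begin{lem}\label{moments}
Let $\sigma=(1+p)/2$ and $\omega=pb(1+\lambda)$. Then
\[\eps^2\Er[C^{-2}]\leq\frac{36}{7},\qquad\eps^2\lambda e_2\leq\frac87,\qquad\eps\lambda M_2\leq\lambda+\frac{8b}{7},\qquad\eps\lambda M_3\leq\frac{2\lambda}{3+b}+\frac b2\leq1,\]
and
\[\eps^2\Lambda\leq\frac{2(1+\lambda\sigma)}{(1+b+pb)(1+\omega)}\leq4.\]
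\begin{proof}
Let $R=1/C=1+\lambda/S$, and allow $\lambda=1$ for the moment. We have $1/S_k\leq k^{-2}\sum_{i\leq k}R_i$ and $\sum_kg_k/k\leq\sigma$. Hence
\begin{align}
\Er[R]&\leq1+\lambda\sigma\Er[R],\qquad\Er[S_k^{-2}]\leq\frac{\Er[R^2]+(k-1)\Er[R]^2}{k^3},\label{mom1}\\
\Er[R^2]&\leq2\Er[R]-1+\lambda^2\big(p\Er[R^2]+\eps\Er[S_2^{-2}]\big).\label{mom2}
\end{align}
The same inequalities relate consecutive depths, which shows that these moments are finite. At $\lambda=1$ they give
\[\Er[R]\leq\frac2\eps,\qquad\Er[R^2]\leq\frac{36}{7\eps^2},\qquad\Er[S_2^{-2}]\leq\frac{8}{7\eps^2},\qquad\Er[S_3^{-2}]\leq\frac{1}{2\eps^2}.\]
The bound on $\Er[R^2]$ extends to $\lambda<1$ by monotonicity. By Lemma \ref{point}, $G_k$ is at most the value of $1/S_k$ at $\lambda=1$. Thus $\eps^2\lambda e_2\leq8/7$ and $\eps^2\lambda e_3\leq1/2$. Lemma \ref{beta} gives $h_2-1\leq b$, and then Jensen's inequality in (\ref{pairs}) gives $h_3-1\leq2b/(3+b)$. The bounds on $M_2$ and $M_3$ follow.

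Finally, (\ref{mom2}) reads $(1-\lambda^2)\Er[R^2]+\lambda^2\eps\Lambda\leq2\Er[R]-1$. Since $\Lambda\leq\Er[R^2]$, (\ref{mom1}) gives
\[(1-\lambda^2p)\Lambda\leq\frac{1+\lambda\sigma}{1-\lambda\sigma}.\]
It remains to note that $1-\lambda^2p=\eps(1+\omega)$ and $2(1-\lambda\sigma)=\eps(1+b+pb)$.
\end{proof}
\end{lem}

\subsection{The first derivative}
Write $\ell_k=\dot h_k/h_k\geq0$, so that $d=\eps(\ell_2-\ell_3)$.

\begin{prp}\label{first}
We have $d\leq3/8$.
\begin{proof}
By Lemma \ref{concave}, Lemma \ref{tp} passes to the limit $n\to\infty$; call the limiting ratio $\psi$. With $D_i=-\partial_\lambda C_i$,
\[\dot h_k=\lambda\Er\left[\frac{S_k-\delta\sum_{i\leq k}D_i}{\Delta_k^2}\right]=\lambda M_k(1-\delta\bar\psi_k),\]
where $\bar\psi_k$ is the average of $\psi$ under a measure proportional to $se^{\delta s}|\varphi'(s)|\varphi(s)^{k-1}\d s$. As $\psi$ is non-decreasing and $\varphi$ is decreasing, $\bar\psi_3\leq\bar\psi_2$. Hence $\dot h_3\geq\dot h_2M_3/M_2$.

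Jensen's inequality gives $M_k\geq h_k(h_k-1)/\delta$, and concavity gives $\dot h_2\leq(h_2-1)/\theta$. Define $u$ and $\kappa$ by
\[h_2=1+bu,\qquad M_2=(1+\kappa)\frac{h_2-1}{\delta}.\]
The bounds just obtained show that
\[d\leq\eps\dot h_2\left(\frac1{h_2}-\frac{h_3-1}{\delta M_2}\right)\leq\frac\delta\theta\left(\frac{u}{1+bu}-\frac{h_3-1}{b(1+\kappa)}\right).\]
If $u\leq1/3$ we are done, since $\delta\leq\theta$. So let $u>1/3$. By Lemma \ref{beta}, $u\leq1$ and $h_3\geq3h_2/(3+b)$, which gives $h_3-1\geq b(3u-1)/(3+b)$. Substituting this, we obtain
\begin{equation}\label{dbound}
(3+b)\frac{\theta}{\delta}\,d\leq1+(3u-1)\left(\frac{\kappa}{1+\kappa}-\frac{bu}{1+bu}\right).
\end{equation}

Now $\kappa=\delta e_2/\Er[\Delta_2^{-1}]$. Thus $\kappa\leq1$ because $\Delta_2\geq\delta$, and $\lambda\kappa\leq\kappa_0:=8b/(7u)$ by Lemma \ref{moments}. Therefore
\[\frac{\kappa}{1+\kappa}=\frac{\lambda\kappa}{1+\lambda\kappa}+\frac{\delta\kappa}{(1+\kappa)(1+\lambda\kappa)}\leq\frac{\kappa_0}{1+\kappa_0}+\frac{\delta}{2(1+\lambda)}.\]
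We have $(1+\kappa_0)(1+bu)\geq(1+b)^2$ and $(3-1/u)(8/7-u^2)\leq\frac94u(8/7-u^2)<5/4$. Hence
\[(3u-1)\left(\frac{\kappa_0}{1+\kappa_0}-\frac{bu}{1+bu}\right)=\frac{b(3-1/u)(8/7-u^2)}{(1+\kappa_0)(1+bu)}\leq\frac{5b}{4(1+b)^2}\leq\frac{1+3b}{8},\]
where the last step uses $(1+3b)(1+b)^2\geq1+5b+7b^2\geq10b$. The right side of (\ref{dbound}) is thus at most
\[\frac38(3+b)+\frac{\delta}{1+\lambda}\leq\frac38(3+b)\frac{2}{1+\lambda}.\]
Since $\theta\geq2\delta/(1+\lambda)$, the result follows.
\end{proof}
\end{prp}

\subsection{The second derivative}
The variable $X$ is a sum over the whole tree, and we have no useful pointwise bound on it when $\lambda$ is near $1$. However, one weighted mean of $X$ can be computed exactly.

\begin{lem}\label{dual}
If $\phi:(0,1]\to[0,\infty)$ is non-increasing, then
\[\Er\left[\frac{X_1\phi(C_2)}{\Delta_2^2}\right]\leq\Er\left[\frac{\phi(C)}{C^2}\right]\sum_{k\geq1}\frac{g_kw_k\lambda M_{k+1}}{k+1}.\]
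\begin{proof}
Take two independent trees, and mark the variables of the second by a prime. Let $k$ be the number of children of the first root, and put
\[K=\frac{\lambda}{\lambda-rr'},\qquad\Delta=S+C'-\delta,\]
so that $rK=\lambda/\Delta$. By (\ref{linear}),
\[\Er[XK^2C']=\lambda\Er\left[\frac{w_kC'}{\Delta^2}\right]+\lambda\Er\left[\sum_{i=1}^k\frac{X_iC'}{\Delta^2}\right].\]
Exchanging the $i$th subtree with the second tree leaves $\Delta$ unchanged. The last term therefore equals
\[\lambda\Er[X'S/\Delta^2]=\Er[X'K^2Cr]=\Er[XK^2C'r'].\]
All terms are finite. Subtracting, and using $1-r'=C'$, we find that
\begin{equation}\label{exact}
\Er[XK^2C'^2]=\sum_{k\geq1}\frac{g_kw_k\lambda M_{k+1}}{k+1}.
\end{equation}
Moreover $\lambda(C+C'-\delta)-(\lambda-rr')=(\lambda-r)(\lambda-r')\geq0$, so $K\geq1/(C+C'-\delta)$. Thus $\Er[X_1C_2^2/\Delta_2^2]$ is at most the right side of (\ref{exact}).

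Now condition on the tree which defines $C_1$. As functions of $C_2$, the ratio $\phi(C_2)/C_2^2$ is non-increasing, while $C_2^2/\Delta_2^2$ is non-decreasing because $C_1\geq\delta$. The mean of their product is therefore at most the product of their means.
\end{proof}
\end{lem}

\begin{prp}\label{second}
With $d_+=\max(d,0)$,
\[\frac{\eps^2\ddot\Gamma}{\Gamma}\leq\frac{16}{9}\cdot\frac{1+\delta}{h_2}+3d_+^2+\frac8\eps\sum_{k\geq3}g_k.\]
\begin{proof}
Differentiate (\ref{pairs}) twice. The inner map is concave, the outer map contributes $-\dot P_3^2(1+Y/2)$, and $\partial P_3/\partial P_{ij}=\Delta_{ij}^2/(2\Delta_3^2)$. Hence
\[-\ddot P_3\geq\dot P_3^2+\frac12\sum_{i<j}\frac{\Delta_{ij}^2}{\Delta_3^2}(-\ddot P_{ij}).\]
Since $-\ddot P_{ij}\geq0$, it follows that $-\ddot h_3\geq\dot h_3^2+\Er[-\ddot P_2\,\Delta_2^2/\Delta_3^2]$. Using $1\leq h_3\leq h_2$, we obtain
\[\frac{\ddot\Gamma}{\Gamma}=\frac{\ddot h_3}{h_3}-\frac{\ddot h_2}{h_2}+2\ell_2(\ell_2-\ell_3)\leq\frac{T}{h_2}+2\ell_2(\ell_2-\ell_3)-\ell_3^2,\qquad T:=\Er\left[-\ddot P_2\left(1-\frac{\Delta_2^2}{\Delta_3^2}\right)\right].\]
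The terms in $\ell_2,\ell_3$ sum to $3(\ell_2-\ell_3)^2-(\ell_2-2\ell_3)^2$, and this sum is at most $0$ if $\ell_2\leq\ell_3$. They therefore contribute at most $3d_+^2/\eps^2$.

To bound $T$ we use (\ref{p2}). The contribution of its last two terms to $\eps^2T$ is at most
\[\frac32\delta\,\eps^2\lambda e_2+\frac{\eps^2b}{32}\leq\left(\frac{12}{7}+\frac1{32}\right)\delta\leq\frac{16}{9}\delta.\]
For the term in $X_1$, note that $\Delta_2/\Delta_3\geq C_2/(C_2+C_3)$. Apply Lemma \ref{dual} with $\phi(y)=1-\Er[y^2/(y+C)^2]$, for which $\Er[\phi(C)/C^2]=\Lambda$. By symmetry, $X_1$ and $X_2$ together contribute at most
\[2\eps^2\Lambda\sum_{k\geq1}\frac{g_kw_k\lambda M_{k+1}}{k+1}.\]
Since $w_k\leq k$ and $M_{k+1}\leq M_3$ for $k\geq2$, Lemma \ref{moments} bounds the part with $k\geq3$ by $8\eps^{-1}\sum_{k\geq3}g_k$.

It remains to show that the part with $k\leq2$ is at most $16/9$. We have $g_1w_1=\frac34\eps\omega$ and $g_2\leq\eps$. By Lemma \ref{moments} it is enough to prove that
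\begin{equation}\label{poly}
(1+\lambda\sigma)\left[\frac34\omega\left(\lambda+\frac{8b}{7}\right)+\frac23w_2\left(\frac{2\lambda}{3+b}+\frac b2\right)\right]\leq\frac89(1+b+pb)(1+\omega).
\end{equation}
Since $\sigma\leq1-\delta/2$,
\[(1+\lambda\sigma)w_2\leq\left(2-\frac32\delta+\frac12\delta^2\right)\left(1+\frac54\delta-\frac34\delta^2\right)=2+\delta-\frac{23}{8}\delta^2+\frac74\delta^3-\frac38\delta^4\leq2+\delta.\]
The second summand on the left of (\ref{poly}) is therefore at most
\[\frac23\left(\frac{4-2\delta}{3+b}+b+\frac{b\delta}{2}\right)\leq\frac23\left(\frac{4}{3+b}+b\right)\leq\frac89+\frac49b.\]
Using $\lambda=1-b+pb$ and $\omega\leq2pb$, the first summand is at most
\[\frac32\omega\left(1+pb+\frac b7\right)\leq\frac89\omega(1+b+pb)+\frac{11}{18}\omega\leq\frac89\omega(1+b+pb)+\frac{11}{9}pb.\]
Finally $\frac49b+\frac{11}{9}pb\leq\frac89(b+pb)$, which proves (\ref{poly}).
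\end{proof}
\end{prp}

\section{Binary trees}\label{sbin}
We first reduce both theorems to two statements:
\begin{enumerate}[(a)]
\item $\Theta$ is strictly decreasing in $\lambda$ on $(1,\mu)$;
\item at every critical point of $\Theta$ in $(p,1)$, its second derivative is strictly negative.
\end{enumerate}
By Lemma \ref{concave} and (\ref{theta}), $\Theta$ is smooth and positive on $(p,1)$ and tends to $0$ as $\lambda\downarrow p$. By (b) it has at most one critical point there, and any such point is a maximum. If there is none, then $\Theta$ is strictly increasing on $(p,1)$. Together with (a) and continuity at $\lambda=1$, this shows that the speed is unimodal with $\beta_*\geq1$.

In the rest of this section $f$ is quadratic. Then $g(z)=pz+\eps z^2$ and $\mu=1+\eps$. The identity $\av{g'}=\lambda$ gives $x=-b$. We also have
\begin{equation}\label{cbound}
2c\eps=2qp_2\leq p_1+2qp_2=p.
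\end{equation}

\begin{proof}[Proof of (a) for Theorem \ref{binthm}]
Substituting $\av{z}=(1+x)/2$ and $\lambda=1+\eps x$ in (\ref{theta}) gives
\[\Theta=\eps\,\frac{\frac14(1-x^2)+(2\beta-1)\Sigma}{\av{g}+c}.\]
The denominator is non-decreasing in $x$ by Proposition \ref{inward}. The factor $2\beta-1$ lies in $(0,1)$ and decreases in $x$. By (\ref{dini}) and Lemma \ref{cov}, the numerator has upper right derivative in $x$ at most
\[-\frac x2+\frac{x(1-x)}{2(1+x)}<0.\]
It is continuous, so it is strictly decreasing.
\end{proof}

\begin{proof}[Proof of (b) for Theorem \ref{binthm}]
Fix a critical point, and let $\Theta_0$ be the value of $\Theta$ there. Define the following functions of $\theta$:
\[W=p+\eps\Gamma,\qquad v=\frac{p}{\lambda-p},\qquad\gamma=(1+\Theta_0)\lambda,\qquad F=p+2\eps\Gamma-\gamma W-2c\eps\Theta_0(1+v).\]
By (\ref{theta}), $F$ is the product of $\Theta-\Theta_0$ and a smooth positive function. So $F=\dot F=0$ at the critical point, and we must show that $\ddot F<0$ there. Since $\dot\gamma=-\gamma$ and $\dot v=v(1+v)$,
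\begin{align*}
\dot F&=\eps(2-\gamma)\dot\Gamma+\gamma W-2c\eps\Theta_0v(1+v),\\
\ddot F-(1+2v)\dot F&=\eps(2-\gamma)\big(\ddot\Gamma-(1+2v)\dot\Gamma\big)+2\eps\gamma\dot\Gamma-2(1+v)\gamma W.
\end{align*}
From now on everything is evaluated at the critical point. The equation $F=0$ forces $\gamma<2$. Put
\[Q=\frac{\gamma}{2-\gamma},\qquad V=\eps v=\frac{p}{1-b},\qquad N=\frac W\Gamma.\]
Comparison with the full binary tree gives $C\leq1-\lambda/2$. Hence $\Delta_2\leq1$ and $h_2\geq1+\delta$. Proposition \ref{second} now yields
\[\frac{\eps\ddot F}{(2-\gamma)\Gamma}\leq\frac{16}{9}-\Psi,\qquad\Psi:=2Q(\eps+V)N-(\eps+2V-2\eps Q)d-3d_+^2.\]
We will show that $\Psi>16/9$.

By Proposition \ref{first} and Lemma \ref{beta}, which gives $1/2\leq\Gamma\leq2/3$, we have
\[d\leq\frac38,\qquad V\geq p,\qquad W\geq1-\frac\eps2,\qquad1+\frac p2\leq N\leq1+p.\]
Two further relations come from $F=\dot F=0$. First, $F=0$ gives
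\[2c\eps\Theta_0(1+v)=(2-\gamma)\left(\eps\Gamma-\frac p2(Q-1)\right).\]
Inserting this in $\dot F=0$ gives
\begin{equation}\label{crit}
QN=V+d+\frac{vp}{2\Gamma}(1-Q).
\end{equation}
Second, by (\ref{cbound}) and $p(1+v)=v\lambda$, the same quantity is at most $v(\gamma-\lambda)$. Dividing by $2-\gamma=2/(Q+1)$ and rearranging gives
\begin{equation}\label{level}
(1+\eps)QV\geq2\eps W+pV.
\end{equation}
If $d\leq0$, then (\ref{crit}) implies $QW\leq\Gamma V+vp/2\leq vW$. Thus $\eps Q\leq V$, and so
\begin{equation}\label{negd}
\Psi\geq2Q(\eps+V)N+\eps|d|\qquad\text{when }d\leq0.
\end{equation}

\emph{Case 1: $Q\geq1$.} If $d\leq0$ then (\ref{negd}) gives $\Psi\geq2$. If $d>0$ then
\[\Psi\geq(\eps+V)(2+p)-(2V-\eps)d-3d^2.\]
The right side increases with $V$, so $\Psi\geq2+p-(3p-1)d-3d^2$. This is affine in $p$, and therefore
\begin{equation}\label{ends}
\Psi\geq\min\{3-2d-3d^2,\;2+d-3d^2\}\geq\frac{117}{64}>\frac{16}{9}.
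\end{equation}

\emph{Case 2: $Q<1$.} Here (\ref{level}) gives $V>W\geq1-\eps/2$ and
\[QV\geq\frac{\eps(2-\eps)+pV}{1+\eps}\geq1-\frac\eps2,\]
while (\ref{crit}) gives $QN\geq V+d$.

Suppose that $d\leq0$. Then $|d|\geq V-QN$. Let $y=QVN$, so that $y\geq(2-\eps)(3-\eps)/4\geq1/2$. By (\ref{negd}),
\[\Psi\geq2y+\eps(QN+V)\geq2y+2\eps\sqrt y\geq3-\frac32\eps+\frac12\eps^2\geq2.\]

Suppose that $d>0$. Then $Q^2\geq QV/N\geq1/2$, so $2Q\geq1$. Using also $QN\geq V+d$, we obtain
\[\Psi\geq(2+p)\frac{\eps(2-\eps)+pV}{1+\eps}+2(\eps-d)V+2\eps d-3d^2.\]
The coefficient of $V$ is at least $p+2\eps-3/4>0$. Replacing $V$ by $1-\eps/2$ gives
\[\Psi\geq(3+\eps)\left(1-\frac\eps2\right)+(3\eps-2)d-3d^2.\]
This is concave in $\eps$, and its values at $\eps=0$ and $\eps=1$ are the two expressions in (\ref{ends}). Hence $\Psi>16/9$ in every case.
\end{proof}

\section{Nearly critical trees}\label{scrit}
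We conclude with Theorem \ref{critthm}. It is enough to verify (a) and (b) eventually along any sequence of laws for which $f'(q)\to1$ and $f''(q)/f''(1)\to1$. Along such a sequence $\eps\to0$ and $g''(0)/g''(1)\to1$. Hence
\begin{equation}\label{near}
g_2=\eps(1+o(1)),\qquad\sum_{k\geq3}k^2g_k=o(\eps).
\end{equation}
So the backbone is nearly binary even when the tree is not. All error terms below are uniform in $\lambda$.

\begin{proof}[Proof of (a) for Theorem \ref{critthm}]
The denominator in the first formula of (\ref{theta}) is increasing in $\lambda$, so we consider the numerator. Write $g(z)=z-\eps\phi(z)$. By (\ref{near}), $\phi(z)=z(1-z)+o(1)$ in $C^2[0,1]$. By Proposition \ref{inward} and (\ref{order}), increments of $\lambda$ are $\eps(1+o(1))$ times the corresponding increments of $x$, so we may use $x$ as the variable. Since $\lambda=\av{g'}$,
\[\frac{\av{zg'}-\lambda\av{g}}{\eps}=\av{\phi}-\Cov(z,\phi')-\eps\av{\phi'}\av{\phi}=\frac{1-x^2}{4}+\Sigma+E.\]
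By (\ref{order}), the error $E$ has Lipschitz constant $o(1)$ as a function of $x$.

We need a margin in (\ref{dini}) when $x$ is small. Let $\chi=(z-\av{z})^2+z/10$. Under the uniform law, $\Cov(\chi,-\log z)=1/36-1/40>0$. By Lemma \ref{beta} the density of $m_\lambda$ is at most $(1+x)/(1-x)$, so it tends to $1$ in $L^2$ as $x\to0$, uniformly over offspring laws. Hence there is an absolute constant $x_0\in(0,1/2)$ such that $\Cov(\chi,-\log z)\geq0$ for $x\leq x_0$. For such $x$, Lemma \ref{cov} and Proposition \ref{inward} give
\[\Cov\big((z-\av{z})^2,s_\lambda\big)\geq\frac{\Cov(z,-s_\lambda)}{10}\geq\frac{\Cov(g',-s_\lambda)}{10g''(1)}\geq\frac{h_1}{10g''(1)}\geq\frac{1-o(1)}{60\eps}.\]
For larger $x$ this covariance is non-negative. By (\ref{dini}),
\[D_x^+\left(\frac{1-x^2}{4}+\Sigma+E\right)\leq-\frac{x^2}{1+x}-\frac{\mathbf{1}_{\{x\leq x_0\}}}{60}+o(1),\]
which is eventually negative for all $x\in(0,1)$.
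\end{proof}

\begin{proof}[Proof of (b) for Theorem \ref{critthm}]
We use $b\in(0,1)$ as the variable, and a prime now denotes differentiation in $b$. Thus $\partial_b=(\eps/\lambda)\partial_\theta$ and $\partial_b^2=(\eps/\lambda)^2(\partial_\theta^2+\partial_\theta)$, where $\lambda=1+o(1)$.

For $k\geq2$ we have $1\leq h_k\leq2$ and, by concavity, $0\leq\dot h_k\leq b/\theta\leq1/\eps$. By (\ref{pk}), Lemma \ref{dual} with $\phi=1$, and Lemma \ref{moments},
\[0\leq-\ddot h_k\leq ke_2+k\Er[X_1\Delta_2^{-2}]=O(k\eps^{-2}).\]
So $h_k$ has $C^2$ norm $O(k)$ as a function of $b$. Divide the numerator and denominator of the second formula in (\ref{theta}) by $h_2/2$, and use (\ref{near}). This gives
\[\frac\Theta\eps=\frac{b+\Gamma+E_1}{1+E_2+2c(1+E_3)/(1-b)},\]
where $E_1,E_2,E_3$ tend to $0$ in $C^2(0,1)$.

At a critical point let $a$ be the value of $\Theta/\eps$, so that $a\leq2$. Define
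\[F=b+\Gamma+E_1-a(1+E_2)-\frac{2ca(1+E_3)}{1-b}.\]
As before, $F=F'=0$ at this point and we need $F''<0$. The equation $F'=0$ gives $2ca/(1-b)^2=1+\Gamma'+o(1)$. Hence
\[(1-b)F''=(1-b)\Gamma''-2(1+\Gamma')+o(1).\]
We have $\Gamma'=-\Gamma d+o(1)$. Proposition \ref{second} and (\ref{near}) give $\Gamma''\leq\Gamma(16/9+3d_+^2)+o(1)$. Since $\Gamma\leq2/3$ and $d\leq3/8$,
\[(1-b)F''\leq\frac23\left(\frac{16}{9}+\frac{27}{64}+\frac34\right)-2+o(1)=-\frac{29}{864}+o(1),\]
which is eventually negative.
\end{proof}

\end{document}
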